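\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hyp}{\mathbf{H}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\KO}{\operatorname{KO}}
\newcommand{\Witt}{\operatorname{W}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\too}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
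\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Orthogonal bundles on threefolds]
{Orthogonal bundles on projective threefolds and algebraization of real vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a real vector bundle of rank at least $9$ on a smooth
complex projective threefold underlies an algebraic orthogonal bundle
if and only if its first Pontryagin class is algebraic. The bound is
optimal: the criterion fails in each rank from $3$ to $8$. The main
step is to show that every class of rank at least $9$ in the
Grothendieck--Witt group of the threefold is the class of an
orthogonal bundle.
\end{abstract}

\maketitle

Which topological bundles on a smooth complex projective variety $X$
have an algebraic structure? For complex vector bundles it is necessary
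that the Chern classes be algebraic. This condition is sufficient on
surfaces, by Schwarzenberger \cite{Sw}. On threefolds it was shown to
be sufficient by Atiyah and Rees \cite{A-R} for rank $2$ on $\PP^3$,
and by B\u anic\u a and Putinar \cite{B-P} in general (see
\cite{A-B-H} for a survey). Here we treat the orthogonal group on an
arbitrary projective threefold.

By an \textit{orthogonal bundle} we mean an algebraic vector bundle $E$
with a symmetric bilinear form $b$ which identifies $E$ with $E^\vee$.
Since $\Or(n)$ is a deformation retract of $\Or(n,\CC)$, its
topological type is a real vector bundle $E_\RR$ of the same rank. A
real vector bundle is called \textit{algebraizable} if it is isomorphic
to some $E_\RR$. We prove (theorem \ref{real}) that, for a real vector
bundle $V$ of rank at least $9$ on a threefold,
$$
V \text{ is algebraizable}
\quad\Longleftrightarrow\quad
p_1(V)\in H^4(X,\ZZ) \text{ is algebraic}.
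$$
We also exhibit a real vector bundle $V$ of rank $3$ on a hypersurface
of $\PP^4$ such that $V\oplus\RR^k$ is algebraizable exactly when
$k\geq 6$. So $9$ cannot be lowered, although the topological stable
range begins at rank $7$.

In contrast with vector bundles, an orthogonal bundle need not be
trivial at the generic point, and some topological types are realized
only by bundles which are not. One has therefore to start from a
quadratic form over the function field. If it is unramified, it extends
to a bundle outside a finite set, and the problem is to remove these
singular points and to correct the topological type without increasing
the rank. This is done in sections \ref{sechecke} to \ref{secproof},
where we show that every Grothendieck--Witt class of rank at least $9$
is represented by an orthogonal bundle (theorem \ref{mainthm}).

The closest earlier results concern Witt classes, and so give no
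control of the rank. Ojanguren, Parimala, Sridharan and Suresh
\cite{OPSS} proved purity for the Witt group in dimension three, and
the Witt group of a smooth threefold is the unramified Witt group of
its function field \cite{B-W}. Witt groups have been compared with
topological $K$-theory by Zibrowius \cite{Zi} for curves and surfaces,
and by Karoubi and Weibel \cite[\S 9]{K-W} for threefolds. Over regular
local rings there are results in fixed rank, due to Panin \cite{Pa},
Fedorov \cite{Fe} and \v Cesnavi\v cius \cite{Ce}, and we use them as
local input. The study of a bundle on a three-dimensional punctured
spectrum by means of a smooth divisor goes back to Gabber \cite{Ga}.

Our tool is the Hecke modification along a smooth surface, which is
the geometric form of Kneser's neighbouring lattices and the orthogonal
analogue of Maruyama's elementary transformations. It requires an
isotropic line \emph{subbundle} on the surface, whereas the theorem of
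Tsen and Lang only provides isotropic lines with base points. We avoid
base points by carrying through the whole construction an isotropic
section with finitely many zeros.

In section \ref{secreal} we deduce the criterion for real vector
bundles and give the example. Section \ref{secspin} contains the
consequences for spin and exceptional groups.

\medskip
\noindent\textbf{Notation.}
From now on $X$ is a smooth connected projective threefold over $\CC$,
$K$ is its function field, and $\cO_X(1)$ is very ample. A cohomology
class is \emph{algebraic} if it is the class of an algebraic cycle with
integer coefficients. We put $q(v)=b(v,v)/2$. A \emph{quadratic space}
over a ring is an orthogonal bundle on its spectrum. A quadratic form
over $K$ is \emph{unramified} if it comes from a quadratic space over
the local ring of each prime divisor of $X$. This depends only on its
Witt class, because over a discrete valuation ring a generically
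isotropic space splits off a hyperbolic plane. By the theorem of Tsen
and Lang, forms of dimension at least $9$ over $K$ are isotropic, and
so are forms of dimension at least $5$ over the function field of a
surface.

\section{Hecke modifications}
\label{sechecke}

For a vector bundle $W$, let $\hyp(W)=W\oplus W^\vee$ with
$q(u,\alpha)=\alpha(u)$. The Grothendieck--Witt group $\GW(X)$ is the
Grothendieck group of orthogonal bundles under orthogonal sum, modulo
the relations
\begin{equation}
\label{relation}
[E]=[W^\perp/W]+[\hyp(W)]
\end{equation}
for totally isotropic subbundles $W\subset E$. We obtain a homomorphism
$\hyp:K_0(X)\to\GW(X)$, whose cokernel is the Witt group $\Witt(X)$.

\begin{lemma}
\label{points}
We have $\hyp(\eta^\vee)=\hyp(\eta)$ for all $\eta\in K_0(X)$, and
$\hyp([\cO_p])=0$ for every closed point $p$.
\end{lemma}

\begin{proof}
The first assertion is clear. The sheaf $\cO_p$, with the form given by
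its Koszul resolution, is a symmetric space for the duality shifted by
$3$. Hence its class comes from the shifted group $\GW^3(X)$. The
composition
$$
\GW^3(X)\too K_0(X)\stackrel{\hyp}{\too}\GW^4(X)=\GW(X)
$$
is zero by the Bott sequence \cite[theorem 6.1]{Sc}.
\end{proof}

Let $E$ be an orthogonal bundle on a regular $\CC$-scheme, let $S$ be a
regular divisor with local equation $h$, and let $\ell\subset E|_S$ be
an isotropic line subbundle. Let $E^-\subset E$ be the sheaf of
sections whose restriction to $S$ is orthogonal to $\ell$. Near a point
of $S$, choose a section $e$ of $E$ which restricts to a generator of
$\ell$, and a section $f$ with $b(e,f)=1$. Replacing $e$ by $e-q(e)f$
and rescaling $f$, we can assume $q(e)\in(h^2)$.

\begin{definition}[Hecke modification]
The modification of $E$ along $(S,\ell)$ is the subsheaf
$E'\subset E(S)$ which equals $E$ outside $S$, and equals
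$E^-+\cO\, h^{-1}e$ near $S$.
\end{definition}

Two choices of $e$ lifting the same generator differ by a section of
$hE^-$, so $E'$ is well defined. Near a point of $S$ we have
\begin{equation}
\label{local}
E=\langle e,f\rangle\perp E_1,\qquad
E'=\langle h^{-1}e,hf\rangle\perp E_1 .
\end{equation}
Hence $E'$ is an orthogonal bundle with the same generic fiber as $E$,
and $E'/E^-\cong\ell(S)$.

\begin{lemma}
\label{class}
If $E$ is an orthogonal bundle on $X$ and $E'$ is its modification
along $(S,\ell)$, then $[E']=[E]+\hyp([\ell(S)])$ in $\GW(X)$, where
$\ell(S)$ is regarded as a torsion sheaf on $X$.
\end{lemma}

\begin{proof}
Let $W\subset E'$ be the subsheaf $E^-$, which is locally free by
(\ref{local}). Consider
$$
W\too E\perp\hyp(E'),\qquad
u\longmapsto \big(u,\;u,\;-\tfrac12 b(u,\cdot)\big).
$$
The image is totally isotropic. It is a subbundle: at a point of $S$
the kernel of $W\to E'$ on the fiber is spanned by $e$, which is not
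zero in the fiber of $E$. Over $K$, the space $W^\perp$ consists of the
triples $(v,u,b(\frac12u-v,\cdot))$, and $(v,u,\alpha)\mapsto v-u$
induces an isometry from $W^\perp/W$ to the generic fiber of $E$.
Taking $v=0$ and $u\in E'$, we see that the image of the bundle
$W^\perp/W$ contains $E'$. Both are self-dual, so they coincide. Now
(\ref{relation}) gives $[E]+[\hyp(E')]=[E']+[\hyp(E^-)]$.
\end{proof}

\begin{theorem}
\label{mainthm}
Every class of rank at least $9$ in $\GW(X)$ is the class of an
orthogonal bundle on $X$.
\end{theorem}

The proof is given in section \ref{secproof}. The example of section
\ref{secreal} shows that the statement is false in rank $8$.

\section{Isolated singularities}
\label{seclocal}

In this section we show that an isolated singularity can be removed by
formal Hecke modifications, and that the result of a modification
depends only on finite jets of the data. We need three known results:
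\cite{OPSS}, \cite{Fe} (also \cite[theorem 1.3]{Ce}) and \cite{Pa}. In
all of them $R$ is a regular local $\CC$-algebra with maximal ideal
$\fm$ and fraction field $F$.

\begin{theorem}[Ojanguren, Parimala, Sridharan, Suresh]
\label{opss}
If $\dim R=3$, a class in $\Witt(F)$ which is unramified at all primes
of height one comes from $\Witt(R)$.
\end{theorem}

\begin{theorem}[Fedorov]
\label{fedorov}
If $G$ is a split reductive group and $z\in\fm\setminus\fm^2$, then a
$G$-torsor over $R[1/z]$ which is trivial over $F$ is trivial.
\end{theorem}

\begin{theorem}[Panin]
\label{panin}
A quadratic space over $R$ which is isotropic over $F$ splits off a
hyperbolic plane.
\end{theorem}

For the rest of the section $R=\CC[[s_1,s_2,z]]$,
$U=\Spec R\setminus\{\fm\}$, and $P$ is an orthogonal bundle of rank at
least $5$ on $U$. The module $M=\Gamma(U,P)$ is finitely generated, and
$b$ identifies it with its dual. A \emph{smooth germ} is a divisor of
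$U$ defined by an element of $\fm\setminus\fm^2$. It is a regular
scheme of dimension one.

\begin{proposition}
\label{chain}
Finitely many modifications along the smooth germ $z=0$ transform $P$
into the trivial orthogonal bundle.
\end{proposition}

\begin{proof}
Since $\Witt(R)=\Witt(\CC)$, theorem \ref{opss} and Witt cancellation
show that $P$ is generically trivial. In particular its discriminant,
an \'etale double cover of $U$, is trivial, and $P$ comes from a
generically trivial torsor under a split special orthogonal group. By
theorem \ref{fedorov}, we can identify $P$ outside $z=0$ with a trivial
orthogonal bundle $P_0$ on $U$.

Let $\Lambda$ and $\Lambda_0$ be the stalks of $P$ and $P_0$ at the
generic point of $z=0$. They are self-dual lattices in the same space.
If they are equal, then $P=P_0$, since both are locally free and they
agree in codimension one. Otherwise choose
$u\in\Lambda_0\setminus\Lambda$, and let $j\geq1$ be minimal with
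$e=z^ju\in\Lambda$. Then $e\notin z\Lambda$ and $q(e)\in(z^2)$. Because
the germ is regular of dimension one, the line spanned by $e$ modulo
$z$ extends to an isotropic line subbundle on the whole germ. The stalk
$\Lambda'$ of the corresponding modification contains
$\Lambda\cap\Lambda_0$, because $b(e,\Lambda_0)\subset(z)$. It also
contains $z^{j-1}u\in\Lambda_0\setminus\Lambda$. We conclude by
induction on the length of $\Lambda_0/(\Lambda\cap\Lambda_0)$.
\end{proof}

We denote by $\nu(P)$ the least number of modifications, each one along
an arbitrary smooth germ, which transform $P$ into the trivial
orthogonal bundle. The next lemma, a finite determinacy statement of a
type familiar from the work of Hironaka and Artin, allows us to move
the germ.

\begin{lemma}
\label{movegerm}
There is an integer $k$ such that, for every
$g\in(s_1,s_2)^k\subset\CC[[s_1,s_2]]$, the automorphism $\sigma$ of
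$R$ which fixes $s_1,s_2$ and sends $z$ to $z+g$ satisfies
$\sigma^*P\cong P$ as orthogonal bundles.
\end{lemma}

\begin{proof}
The cokernel of $M\otimes M^\vee\to\End(M)$ is killed by some $\fm^c$.
For $a\in\fm^c$ we can thus write $au=\sum_j\phi_j(u)e_j$ for all
$u\in M$, with $e_j\in M$ and $\phi_j\in M^\vee$. The operator
$D_a(u)=\sum_j\partial_z(\phi_j(u))e_j$ satisfies the Leibniz rule with
respect to the derivation $a\partial_z$. The expression
$$
a\,\partial_z b(u,v)-b(D_au,v)-b(u,D_av)
$$
is symmetric and $R$-bilinear, so it equals $2b(Tu,v)$ for a
self-adjoint $T\in\End(M)$. Adding $T$ to $D_a$, we can assume that it
is zero.

Take $k=c+2$, write $g=\sum r_ia_i$ with $r_i\in\fm^2$ and
$a_i\in\fm^c$, and let $D=\sum r_iD_{a_i}$. Then
$D(\fm^jM)\subset\fm^{j+1}M$ for all $j\geq 0$, so $\exp(D)$ converges.
It is a bijection of $M$ which is semilinear with respect to
$\exp(g\partial_z)=\sigma$, and
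$b(\exp(D)u,\exp(D)v)=\sigma(b(u,v))$.
\end{proof}

We now move the isotropic line. A vector of a free module over a
regular local ring is called \emph{primitive} if its coordinates have
no common prime factor.

\begin{lemma}
\label{approx}
Let $(B,\fn)$ be a two-dimensional regular local $\CC$-algebra with
residue field $\CC$. Let $N$ be a quadratic space of rank at least $5$
over $B$ which splits off two hyperbolic planes, and let $v$ be a
primitive isotropic vector of the completion $\wh N$.
\begin{enumerate}
\item The vector $v$ is a limit of isotropic vectors of $N$.
\item For every $j$ there is a $k$ such that every isotropic
$v'\in\wh N$ with $v'\equiv v \pmod{\fn^k}$ is the image of $v$ under
an isometry of $\wh N$ congruent to the identity modulo $\fn^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=(x_1,x_2,y_1,y_2,w)$, so that $q=x_1y_1+x_2y_2+q(w)$, where
$w$ lies in the completion of a quadratic space $N_0\neq0$. We use the
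following isometries, each of which fixes the coordinates not
mentioned:
\begin{itemize}
\item[(a)] $x\mapsto Ax$, $y\mapsto {}^tA^{-1}y$, for an invertible
$2\times2$ matrix $A$;
\item[(b)] $w\mapsto w+x_iu$, $y_i\mapsto y_i-b(w,u)-x_iq(u)$, for
$u\in \wh N_0$ and a fixed $i$, and the same with $x_i$ and $y_i$
interchanged;
\item[(c)] $(y_1,y_2)\mapsto(y_1+rx_2,\,y_2-rx_1)$, for $r\in\wh B$.
\end{itemize}

First we make $x_1$ and $x_2$ coprime, by isometries defined over $B$.
Using (b) we can assume that $w\neq0$ and $(x,y)\neq0$. Finitely many
primes divide $w$, and none of them divides $(x,y)$. After applying a
general element of $\Or(4,\CC)$ to $(x,y)$, the coordinate $x_1$ is
nonzero and is divisible by none of these primes. By (b) we can then
replace $x_2$ by $x_2-b(w,u)-y_2q(u)$ without changing $x_1$. Modulo a
prime factor of $x_1$, this is a polynomial in the coordinates of $u$
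with nonzero linear part. So it is prime to $x_1$ if $u$ is a general
$\CC$-linear combination of a basis of $N_0$.

Now $I=(x_1,x_2)$ contains $\fn^c\wh B$ for some $c$. If $k>c$ and
$x'\equiv x\pmod{\fn^k}$, then $x'=Ax$ with
$A\equiv1\pmod{\fn^{k-c}}$. In particular $x'_1$ and $x_2'$ also
generate $I$.

To prove (1), choose any $v'\in N$ congruent to $v$ modulo $\fn^k$.
Then $q(v')\in\fn^k\subset\fn^{k-c}(x'_1,x'_2)$, and we make $v'$
isotropic by changing $y'_1$ and $y'_2$ by elements of $\fn^{k-c}$.

To prove (2), take $k>3c$. Applying (a) to $v$ we arrange that $x=x'$.
Then $w'-w=x_1u_1+x_2u_2$ with $u_i\in\fn^{k-2c}\wh N_0$, and applying
(b) twice we arrange that $w=w'$. As both vectors are isotropic, $y'-y$
is now a relation between $x_1$ and $x_2$, so it equals $r(x_2,-x_1)$.
Since $rI\subset\fn^{k-2c}\wh B$, we have $r\in\fn^{k-3c}\wh B$, and we
finish with (c). All the isometries used are congruent to the identity
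modulo $\fn^{k-3c}$.
\end{proof}

Let $S$ be the smooth germ $h=0$. Then $\wh N=\Gamma(S,P|_S)$ is a
reflexive module over the two-dimensional regular ring $R/(h)$. Hence
it is a quadratic space, which is split because this ring is complete.
The isotropic line subbundles of $P|_S$ are those spanned by primitive
isotropic vectors $v\in\wh N$.

\begin{corollary}
\label{moveline}
If $v'\in\wh N$ is isotropic and close enough to $v$, then it is
primitive, and the modifications of $P$ defined by $v$ and by $v'$ are
isometric.
\end{corollary}

\begin{proof}
By lemma \ref{approx}(2), it suffices to lift to $P$ any isometry
$\tau$ of $\wh N$ which is close to the identity. Write
$\tau=(1+T)(1-T)^{-1}$, where $T$ is a small skew-adjoint endomorphism,
that is, a small element of $\bigwedge^2\wh N$. The cokernel of
$\fm\bigwedge^2M\to\bigwedge^2\wh N$ has finite length, so $T$ lifts to
a skew-adjoint $\widetilde T\in\fm\End(M)$. Then
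$(1+\widetilde T)(1-\widetilde T)^{-1}$ is an isometry of $M$ lifting
$\tau$.
\end{proof}

\section{Global construction}
\label{secglobal}

For a closed point $p\in X$, we write $U_p=\Spec\cO_{X,p}\setminus\{p\}$.

\begin{definition}[Pointed bundle]
Let $\Sigma\subset X$ be a finite set. A pointed bundle on
$X\setminus\Sigma$ is a pair $(E,a)$, where $E$ is an orthogonal bundle
of rank at least $9$ on $X\setminus\Sigma$, and $a$ is an isotropic
section such that
\begin{itemize}
\item (P1) the zero set $Z(a)$ is finite;
\item (P2) for each $p\in\Sigma$ there is $a'\in\Gamma(U_p,E)$ with
$b(a,a')=1$.
\end{itemize}
\end{definition}

Outside $\Sigma\cup Z(a)$ we have the orthogonal bundle
$\ol E=a^\perp/a$, of rank at least $7$. In (P2) we can assume that
$a'$ is isotropic, and then
\begin{equation}
\label{split}
E\cong\langle a,a'\rangle\perp\ol E\qquad\text{on } U_p .
\end{equation}

\begin{proposition}
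\label{move}
Let $(E,a)$ be a pointed bundle on $X\setminus\Sigma$. Let $S\subset X$
be a smooth connected projective surface, disjoint from $Z(a)$ and
containing at most one point of $\Sigma$, and let $L$ be a line bundle
on $S$.
\begin{enumerate}
\item For all $m\gg0$ there is an isotropic line subbundle
$\ell\cong L(-m)$ of $E|_{S\setminus\Sigma}$ such that the modification
$E'$, with the same section $a$, is a pointed bundle.
\item Suppose that $S\cap\Sigma=\{p\}$. Let $\fn$ be the maximal ideal
of $B=\cO_{S,p}$, let $v_0$ be a primitive isotropic vector of the
quadratic space $N=\Gamma(S\cap U_p,\ol E|_S)$, and let $k$ be a
positive integer. Then $\ell$ can be chosen so that, on $U_p$, the
bundle $\ol{E'}$ is the modification of $\ol E$ defined by a primitive
isotropic vector $\ol v\equiv v_0\pmod{\fn^kN}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat the case $S\cap\Sigma=\{p\}$. If the intersection is empty,
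one omits everything that refers to $p$ and $v_0$.

\medskip
\noindent\textbf{Step 1.} \textit{Choice of $\ell$.}
Since $\ol E$ has rank at least $7$, its Witt index over the function
field of $S$ is at least $2$. In particular vectors $v_0$ as in (2)
exist, and $v_0$ lies in a totally isotropic plane. Let
$\ol W\subset\ol E|_{S\setminus\{p\}}$ be the saturated subsheaf
defined by this plane. It is locally free of rank $2$, and it is a
subbundle outside a finite set $T$. Its inverse image in
$a^\perp|_{S\setminus\{p\}}$ is an extension
$$
0\too\cO\, a\too W\too\ol W\too0 .
$$
Thus $W$ is totally isotropic and locally free. The map $W\to E|_S$ has
rank $3$ at points outside $T$. It has rank at least $1$ at the points
of $T$, because $a$ does not vanish on $S$. By direct image, extend $W$
and $\ol W$ to vector bundles on $S$. By (\ref{split}), we have
$W_p=Ba\oplus\ol W_p$, and $v_0\in\ol W_p\subset N$.

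Trivialize $L$ and $\cO_X(1)$ near $p$. By Serre's theorems, for
$m\gg0$ the homomorphisms $v:L(-m)\to W$ with
$v\equiv(0,v_0)\pmod{\fn^kW_p}$ form a nonempty affine space, on which
evaluation at any point $p'\neq p$ is surjective. The vanishing of
$v(p')$ in the fiber of $E$ imposes three conditions if $p'\notin T$,
and at least one if $p'\in T$. Since $\dim S=2$, a general $v$ vanishes
nowhere on $S\setminus\{p\}$, and defines an isotropic line subbundle
$\ell$. In the same way, the vanishing of the image $\ol v$ of $v$ in
$\ol E$ imposes two conditions at $p'\notin T$, so $\ol v$ has finitely
many zeros.

\medskip
\noindent\textbf{Step 2.} \textit{Condition (P1).}
As $a$ is orthogonal to $\ell$, it is a section of $E^-\subset E'$.
Suppose that it vanishes in $E'$ at $p'\in S$. In the decomposition
(\ref{local}), its component in $E_1$ vanishes at $p'$. Therefore, in
the fiber of $E$, the nonzero vector $a(p')$ lies in
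$\langle e,f\rangle$ and is orthogonal to $e$. So it spans $\ell$, and
$\ol v(p')=0$. There are finitely many such points.

\medskip
\noindent\textbf{Step 3.} \textit{Condition (P2) and item (2).}
At $p$ we have $v=ra+\ol v$, with $r\in\fn^k$. Let
$M=\Gamma(U_p,\ol E)$. The ideal $J=b(M,v_0)\subset B$ contains some
$\fn^c$, and we can assume from the start that $k>c$. By Nakayama's
lemma $b(M,\ol v)=J$. Hence $\ol v$ is primitive, and there is $u\in M$
with $b(u,\ol v)=-r$. The section
$$
a''=a'+u-q(u)a
$$
is isotropic, satisfies $b(a,a'')=1$, and is orthogonal to $v$ along
$S$. So, on $U_p$, the modification leaves the hyperbolic plane
$\langle a,a''\rangle$ unchanged, and only affects its orthogonal
complement. The projection $a^\perp\to\ol E$ identifies this complement
with $\ol E$, and $v$ with $\ol v$.
\end{proof}

\begin{proposition}
\label{extend}
Every unramified quadratic form of dimension at least $9$ over $K$ is
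the generic fiber of a pointed bundle defined on the whole of $X$.
\end{proposition}

\begin{proof}
The form is isotropic, so it is the sum of a hyperbolic plane and an
unramified form $q_0$. Take any coherent lattice in $q_0$, and replace
it by a self-dual one at the finitely many prime divisors where it is
not self-dual. The resulting reflexive sheaf is an orthogonal bundle
$E_0$ outside a finite set $\Sigma$. Then $E=\hyp(\cO)\perp E_0$, with
a basis vector of $\hyp(\cO)$, is a pointed bundle on
$X\setminus\Sigma$.

Given any pointed bundle and $p\in\Sigma$, let $P_p$ be the pullback of
$\ol E$ to the punctured spectrum of $\wh\cO_{X,p}$. We argue by
induction on $\sum_{p\in\Sigma}(\nu(P_p)+1)$, which is finite by
proposition \ref{chain}. Let $p\in\Sigma$.

Suppose that $\nu(P_p)=0$. By flat base change, $\Gamma(U_p,\ol E)$ has
free completion, so it is free. By (\ref{split}), $E$ extends across
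$p$ as a vector bundle. The form and its inverse extend too, and we can
remove $p$ from $\Sigma$.

Suppose that $\nu(P_p)>0$. Choose formal coordinates in which a
shortest chain of modifications starts along $z=0$. By Bertini's
theorem, there is a smooth connected surface $S$ of large degree
through $p$, avoiding the other points of $\Sigma\cup Z(a)$, whose
equation at $p$ agrees with $z$ to any prescribed order. Its germ is
then $z+g(s_1,s_2)=0$, with $g$ of high order. By lemma
\ref{movegerm}, there is also a shortest chain which starts along the
germ of $S$. Its first step is defined by a primitive isotropic vector
$\wh v$ in the completion of $N=\Gamma(S\cap U_p,\ol E|_S)$.

The space $N$ has generic Witt index at least $2$, so it splits off two
hyperbolic planes by theorem \ref{panin}. By lemma \ref{approx}(1),
there is an isotropic $v_0\in N$ as close to $\wh v$ as we wish. Apply
proposition \ref{move}(2) to $v_0$, with $k$ large. By corollary
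\ref{moveline}, for the new pointed bundle the bundle $P_p$ is
isometric to the result of the first step of the chain. So $\nu(P_p)$
has decreased, and nothing has changed at the other points of $\Sigma$.
\end{proof}

\section{Proof of theorem \ref{mainthm}}
\label{secproof}

Let $\xi\in\GW(X)$ have rank $n\geq9$. Its image in $\Witt(K)$ is
unramified, with anisotropic part of dimension at most $8$, so it is
represented by a form of dimension $n$. Let $(E,a)$ be a pointed bundle
on $X$ with this generic fiber (proposition \ref{extend}). In dimension
three the map $\Witt(X)\to\Witt(K)$ is injective
\cite[corollary 10.3]{B-W}. Hence
\begin{equation}
\label{defect}
\xi=[E]+\hyp(\eta)
\end{equation}
for some $\eta\in K_0(X)$ of rank zero. By proposition \ref{move}(1)
and lemma \ref{class}, we are allowed the following move. Choose a
smooth connected surface $S$ disjoint from $Z(a)$ and a line bundle $L$
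on $S$. Then, for every sufficiently large $m$, we can replace $(E,a)$
by another pointed bundle and $\eta$ by $\eta-[L(-m)]$, preserving
(\ref{defect}).

Let $F^3\subset K_0(X)$ be the subgroup generated by the classes of
points. It is killed by $\hyp$ (lemma \ref{points}), and we write
$\equiv$ for congruence modulo $F^3$. Let $t=[\cO_X(1)]-1$. Since
$t^\vee\equiv-t+t^2$, lemma \ref{points} gives
\begin{equation}
\label{twot}
\hyp(2t)=\hyp(t^2).
\end{equation}
The subgroup $\Lambda=\ZZ t+\ZZ t^2+F^3$ contains all the differences
$[\cO_X(i)]-[\cO_X(j)]$.

\medskip
\noindent\textbf{Step 1.} \textit{Reduction to $\eta\in\Lambda$.}
Every vector bundle is a subbundle of a sum of copies of some
$\cO_X(j)$, so we can write $\eta=[G]-\rho[\cO_X(j)]$, with $G$ a
vector bundle of rank $\rho>0$. For $i\gg0$, consider a general
homomorphism $\cO_X(-i)^{\oplus\rho}\to G$. Matrices of corank at least
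two have codimension four. Hence the homomorphism is injective, and its
cokernel is a line bundle $L$ on a smooth ample surface $S$ which
avoids $Z(a)$. We have $\eta\in[L]+\Lambda$. Since
$[L]-[L(-m)]\equiv mt[\cO_S]$, after one move we have
$\eta\in mt[\cO_S]+\Lambda$.

Now take a general hyperplane section $S'$ and the line bundle
$\cO_{S'}(mS)$. For every $m'$ we have
$$
[\cO_{S'}(mS)(-m')]\equiv t-(m'+1)t^2+mt[\cO_S].
$$
So after a second move $\eta\equiv\alpha t+\beta t^2$, with
$\alpha,\beta\in\ZZ$.

\medskip
\noindent\textbf{Step 2.} \textit{Reduction to
$\hyp(\eta)=2d^2\hyp(t^2)$.}
A move with the trivial line bundle on a general hyperplane section
subtracts $t-(m+1)t^2$ from $\eta$, modulo $F^3$. Making one such move
if necessary, we can assume that $\alpha$ is odd. After one more,
(\ref{twot}) gives
$$
\hyp(\eta)=\Big(\frac{\alpha-1}{2}+\beta+m+1\Big)\hyp(t^2).
$$
Here $m$ is any sufficiently large integer. We choose it so that the
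coefficient is $2d^2$ for an integer $d\geq1$.

\medskip
\noindent\textbf{Step 3.} \textit{The last modification.}
Let $S\in|\cO_X(2d)|$ be a smooth surface disjoint from $Z(a)$. The
section $a$ itself spans a trivial isotropic line subbundle of $E|_S$.
By lemma \ref{class} and (\ref{twot}), the corresponding modification
satisfies
$$
[E']-[E]=\hyp\big([\cO_X(2d)]-1\big)
=\hyp\big(2dt+d(2d-1)t^2\big)=2d^2\,\hyp(t^2).
$$
Therefore $[E']=\xi$. \qed

\section{Real vector bundles}
\label{secreal}

The assignment $E\mapsto E_\RR$ defines a homomorphism
$\GW(X)\to\KO(X)$, which sends $\hyp(W)$ to the real bundle underlying
$W$. To apply theorem \ref{mainthm} we have to determine its image. We
use the filtration of the Witt sheaf by powers of the fundamental
ideal, as in the work of Parimala \cite{Par} and Pardon (see
\cite{To2}). First we collect the facts that we need.

Let $Y$ be a smooth quasi-projective variety and let $A$ be $\ZZ$ or
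$\ZZ/2$. Denote by $\cH^j(A)$ the Zariski sheaf associated to singular
cohomology, and by $Q(Y,A)$ the quotient of $H^4(Y,A)$ by the algebraic
classes. The spectral sequence of Bloch and Ogus \cite{B-O} gives an
exact sequence
$$
0\too H^1(Y,\cH^3(A))\too Q(Y,A)\too H^0(Y,\cH^4(A)).
$$
By \cite[th\'eor\`eme 3.1]{CT-V}, the sheaves $\cH^j(\ZZ)$ are torsion
free, and $\cH^j(\ZZ)/2=\cH^j(\ZZ/2)$. Hence the connecting
homomorphism is a \emph{surjection} onto the $2$-torsion subgroup,
$$
\delta:H^0(Y,\cH^3(\ZZ/2))\too Q(Y,\ZZ)[2].
$$
Let $\cI^j$ be the sheaf of unramified elements in the $j$-th power of
the fundamental ideal of the Witt ring. By the Milnor conjecture, there
are isomorphisms $e_j:\cI^j/\cI^{j+1}\to\cH^j(\ZZ/2)$ \cite{OVV,Mo}.
The extension $\cI^2/\cI^4$ gives a second connecting homomorphism
$$
\theta:H^0(Y,\cH^2(\ZZ/2))\too H^1(Y,\cH^3(\ZZ/2))\subset Q(Y,\ZZ/2).
$$
Both $\delta$ and $\theta$ commute with smooth pullback. On $X$ we have
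$\cI^4=0$.

Finally, for a linear algebraic group $G$, let $O$ be an open set in a
representation, with complement of large codimension, on which $G$ acts
freely with smooth quasi-projective quotient $Y_G$ \cite{To1}. In low
degrees $Y_G$ has the cohomology of $BG$. A $G$-torsor $\mathcal T$ on
$X$ gives smooth morphisms
\begin{equation}
\label{zigzag}
X\longleftarrow(\mathcal T\times O)/G\too Y_G .
\end{equation}
The middle term is an open set in a vector bundle over $X$, with
complement of large codimension, so the left arrow induces an
isomorphism on $Q(-,A)$. Identities in $Q(Y_G,A)$ can therefore be
pulled back to $X$.

Let $\lambda$ be the generator of $H^4(B\Spin,\ZZ)$ with
$2\lambda=p_1$. The following lemma is close to the main theorem of
\cite{EKLV}.

\begin{lemma}
\label{arason}
Let $E$ be an orthogonal bundle of even rank on $X$ with $w_1=w_2=0$,
endowed with a spin structure. Then its generic fiber $E_K$ lies in
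$I^3(K)$, and $\lambda(E)=\delta(e_3(E_K))$ in $Q(X,\ZZ)$.
\end{lemma}

\begin{proof}
The discriminant and the Clifford invariant vanish, so
$E_K\in I^3(K)$. Adding hyperbolic planes, we can assume that $E$ comes
from a torsor under $G=\Spin(n,\CC)$, with $n\geq10$ even. The class
$2\lambda=-c_2$ is algebraic on $Y_G$, so $Q(Y_G,\ZZ)$ is generated by
$\lambda$ and has order at most two. By a theorem of Totaro,
$H^0(Y_G,\cH^3(\ZZ/2))$ is the group of degree three invariants of $G$
with coefficients in $\ZZ/2$. By a theorem of Rost, this group is
$\{0,e_3\}$ (see \cite{GMS} for both results). As $\delta$ is
surjective, $\delta(e_3)=\lambda$ on $Y_G$. We conclude with
(\ref{zigzag}).
\end{proof}

\begin{lemma}
\label{clifford}
Let $w\in H^2(X,\ZZ/2)$ be a class whose square is algebraic. Then
there is an orthogonal bundle on $X$ with $w_1=0$ and $w_2=w$.
\end{lemma}

\begin{proof}
For even $r$, let $G_r=\SL(r,\CC)/\{\pm1\}$. By Gabber's theorem
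\cite{dJ}, the $\mu_2$-gerbe of class $w$ carries a nonzero vector
bundle $F$ of weight one. Since $F\oplus F^\vee$ has trivial
determinant, it defines a $G_r$-torsor, for some $r$, whose obstruction
class is $w$. Extend its structure group along the diagonal
homomorphism $\iota:G_r\to G_{2r}$.

On $Y_{G_{2r}}$, the image under $\theta$ of the universal obstruction
class is represented by some $u\in H^4(BG_{2r},\ZZ/2)$. The restriction
of $\iota^*u$ to $B\SL(r,\CC)$ is zero, because the generator $c_2$ of
$H^4(B\SL(2r,\CC),\ZZ/2)$ pulls back to $2c_2$. In the fibration
$$
B\SL(r,\CC)\too BG_r\too K(\ZZ/2,2)
$$
the fiber is $3$-connected, so $\iota^*u$ comes from the base. The only
nonzero class of degree four on the base is the square of the
fundamental class. By (\ref{zigzag}), $\theta(w)$ is either $0$ or
$w^2$ in $Q(X,\ZZ/2)$, and so it vanishes.

Since $\cI^4=0$ on $X$, there is an unramified form in $I^2(K)$ whose
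invariant $e_2$ is the restriction of $w$. Adding hyperbolic planes and
using proposition \ref{extend}, we extend it to an orthogonal bundle
$E$. The classes $w_1(E)$ and $w_2(E)-w$ vanish at the generic point.
Hence the first is zero, and the second is the reduction of $c_1(L)$
for a line bundle $L$. We take $E\perp\hyp(L)$.
\end{proof}

\begin{proposition}
\label{stable}
The image of $\GW(X)\to\KO(X)$ consists of the classes $\gamma$ for
which $p_1(\gamma)=-c_2(\gamma\otimes\CC)$ is algebraic.
\end{proposition}

\begin{proof}
The class $c_1(\gamma\otimes\CC)$ is always torsion, hence algebraic.
So the classes with algebraic $p_1$ form a subgroup, which contains the
image. Let $\gamma$ belong to this subgroup. We are free to subtract
from it elements of the image.

Real line bundles correspond to \'etale double covers, and so are
algebraizable. Thus we can assume $w_1(\gamma)=0$. The class
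$w_2(\gamma)^2$ is the reduction of $p_1(\gamma)$, so by lemma
\ref{clifford} we can also assume that $w_2(\gamma)=0$, and that
$\gamma$ has rank zero. Choose a lift of $\gamma$ to $[X,B\Spin]$.
Since $X$ has real dimension six, $\lambda$ identifies this group with
$H^4(X,\ZZ)$.

The class $2\lambda(\gamma)$ is algebraic, so
$\lambda(\gamma)=\delta(e_3(q))$ in $Q(X,\ZZ)$ for some
$q\in H^0(X,\cI^3)$. By proposition \ref{extend}, there is an
orthogonal bundle $E$ with generic Witt class $q$. As in the previous
proof, adding some $\hyp(L)$ we can assume $w_1(E)=w_2(E)=0$. By lemma
\ref{arason}, subtracting $[E_\RR]-\operatorname{rk}E$ reduces us to
the case in which $\lambda(\gamma)$ is the class of a cycle
$\sum n_iC_i$. Let $\eta=\sum n_i[\cO_{C_i}]$. It has rank zero and
$c_1(\eta)=0$, so its underlying real class has a spin structure with
$\lambda=-c_2(\eta)=\lambda(\gamma)$. Hence $\gamma$ is the image of
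$\hyp(\eta)$.
\end{proof}

\begin{theorem}
\label{real}
A real vector bundle $V$ of rank at least $9$ on a smooth complex
projective threefold is algebraizable if and only if $p_1(V)$ is
algebraic.
\end{theorem}

\begin{proof}
The condition is necessary because $p_1(E_\RR)=-c_2(E)$. If it holds,
then by proposition \ref{stable} and theorem \ref{mainthm} there is an
orthogonal bundle $E$ with $[E_\RR]=[V]$ in $\KO(X)$. On a complex of
dimension six, stably isomorphic real vector bundles of the same rank
$n\geq7$ are isomorphic.
\end{proof}

\medskip
\noindent\textbf{Example.}
We use Koll\'ar's lemma \cite{Ko}: if a smooth projective threefold has
a very ample line bundle $L$ whose degree on every curve is divisible
by $k$, then $k$ divides $6\deg C$ for every curve $C$ on a very
general hypersurface of degree $L^3$ in $\PP^4$. Apply it to
$\cO_{\PP^3}(16)$, and let $X\subset\PP^4$ be a very general
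hypersurface of degree $16^3$. The degree identifies $H^4(X,\ZZ)$ with
$\ZZ$, and the algebraic classes form a subgroup $\epsilon\ZZ$, where
$\epsilon>0$ is divisible by $8$.

On a complex of dimension six, the only obstruction to pulling back a
class of degree four from the sphere $S^4$ is its image under
$\mathrm{Sq}^2$. This vanishes for the even class $-\epsilon/4$. Hence
there is a topological $\operatorname{SU}(2)$-bundle on $X$ with
$c_2=-\epsilon/4$. Let $V$ be its adjoint bundle. It is a spin bundle
of rank $3$, with
$$
p_1(V)=\epsilon,\qquad\lambda(V)=\epsilon/2 .
$$
Thus $p_1(V)$ is algebraic, and $\lambda(V)$ is not.

\begin{proposition}
\label{sharp}
The bundle $V\oplus\RR^k$ is algebraizable if and only if $k\geq6$. In
particular, theorems \ref{mainthm} and \ref{real} fail in every rank
from $3$ to $8$.
\end{proposition}

\begin{proof}
If $k\geq6$ we apply theorem \ref{real}. If the bundle is algebraizable
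for some $k\leq5$, then $V\oplus\RR^5\cong E_\RR$ for an orthogonal
bundle $E$ of rank $8$. By lemma \ref{arason}, $E_K$ is a nonzero
element of $I^3(K)$. A nonzero anisotropic form in $I^3(K)$ has
dimension at least $8$ \cite{A-P}, so $E_K$ is anisotropic.

An orthogonal bundle without isotropic subsheaves is slope-semistable
(see \cite[lemma 5.5]{G-S}). Indeed, for every subsheaf $F\neq0$ the
form induces a nonzero map $\det F\to\det F^\vee$, so $\deg F\leq0$.
Bogomolov's inequality now gives $\deg c_2(E)\geq0$, whereas
$c_2(E)=-\epsilon$. This is a contradiction.

For the assertion about theorem \ref{mainthm}, note that
$[V\oplus\RR^k]$ comes from $\GW(X)$ for every $k$, by proposition
\ref{stable}.
\end{proof}

\section{Spin bundles and exceptional groups}
\label{secspin}

Let $G$ be $\Spin(n,\CC)$ with $n\geq9$, or a simply connected group of
type $F_4$, $E_6$, $E_7$ or $E_8$. Then $\pi_3(G)=\ZZ$, and the other
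homotopy groups $\pi_i(G)$ with $i\leq6$ vanish. So topological
principal $G$-bundles on $X$ are classified by a characteristic class
$\lambda\in H^4(X,\ZZ)$.

\begin{corollary}
If $2\lambda$ is algebraic, then the topological $G$-bundle with class
$\lambda$ has an algebraic structure. For $G=\Spin(n,\CC)$ the converse
also holds.
\end{corollary}

\begin{proof}
Orientations and spin structures of an orthogonal bundle are the same
in the \'etale and in the classical topology, because cohomology with
coefficients in $\ZZ/2$ is the same. Hence the statement for spin
groups follows from theorem \ref{real} and the identity
$p_1=2\lambda$. The inclusions
$\Spin(9,\CC)\subset F_4\subset E_6\subset E_7\subset E_8$ induce
isomorphisms on $\pi_3$, and the remaining cases follow by extension of
the structure group.
\end{proof}

In particular, on the hypersurface of the example, every odd multiple
of $\epsilon/2$ is an integral Hodge class which is not algebraic, but
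is the characteristic class of an algebraic $G$-bundle.

\begin{thebibliography}{OPSS}

\bibitem[A-P]{A-P} J. K. Arason and A. Pfister,
\textit{Beweis des Krullschen Durchschnittsatzes f\"ur den Wittring},
Invent. Math. \textbf{12} (1971), 173--176.

\bibitem[A-B-H]{A-B-H} A. Asok, T. Bachmann and M. J. Hopkins,
\textit{Algebraic vs. analytic: a survey}, arXiv:2607.26190.

\bibitem[A-R]{A-R} M. F. Atiyah and E. Rees,
\textit{Vector bundles on projective 3-space},
Invent. Math. \textbf{35} (1976), 131--153.

\bibitem[B-W]{B-W} P. Balmer and C. Walter,
\textit{A Gersten--Witt spectral sequence for regular schemes},
Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 127--152.

\bibitem[B-P]{B-P} C. B\u anic\u a and M. Putinar,
\textit{On complex vector bundles on projective threefolds},
Invent. Math. \textbf{88} (1987), 427--438.

\bibitem[B-O]{B-O} S. Bloch and A. Ogus,
\textit{Gersten's conjecture and the homology of schemes},
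Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 181--201.

\bibitem[Ce]{Ce} K. \v Cesnavi\v cius,
\textit{Torsors on the complement of a smooth divisor},
arXiv:2204.08233.

\bibitem[CT-V]{CT-V} J.-L. Colliot-Th\'el\`ene and C. Voisin,
\textit{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere},
Duke Math. J. \textbf{161} (2012), 735--801.

\bibitem[dJ]{dJ} A. J. de Jong, \textit{A result of Gabber}, preprint.

\bibitem[EKLV]{EKLV} H. Esnault, B. Kahn, M. Levine and E. Viehweg,
\textit{The Arason invariant and mod 2 algebraic cycles},
J. Amer. Math. Soc. \textbf{11} (1998), 73--118.

\bibitem[Fe]{Fe} R. Fedorov,
\textit{On the purity conjecture of Nisnevich for torsors under
reductive group schemes}, arXiv:2109.10332.

\bibitem[Ga]{Ga} O. Gabber, \textit{Some theorems on Azumaya algebras},
Lecture Notes in Math. \textbf{844}, Springer, 1981, 129--209.

\bibitem[GMS]{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre,
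\textit{Cohomological invariants in Galois cohomology},
University Lecture Series \textbf{28}, Amer. Math. Soc., 2003.

\bibitem[G-S]{G-S} T. L. G\'omez and I. Sols,
\textit{Stable tensors and moduli space of orthogonal sheaves},
arXiv preprint, 2001.

\bibitem[K-W]{K-W} M. Karoubi and C. Weibel,
\textit{The Witt group of real surfaces}, arXiv:1909.01514.

\bibitem[Ko]{Ko} J. Koll\'ar, \textit{Trento examples}, in
Classification of irregular varieties, Lecture Notes in Math.
\textbf{1515}, Springer, 1992, 134--135.

\bibitem[Mo]{Mo} F. Morel,
\textit{Milnor's conjecture on quadratic forms and mod 2 motivic
complexes}, Rend. Sem. Mat. Univ. Padova \textbf{114} (2005), 63--101.

\bibitem[OPSS]{OPSS} M. Ojanguren, R. Parimala, R. Sridharan and
V. Suresh, \textit{Witt groups of the punctured spectrum of a
3-dimensional regular local ring and a purity theorem},
J. London Math. Soc. \textbf{59} (1999), 521--540.

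\bibitem[OVV]{OVV} D. Orlov, A. Vishik and V. Voevodsky,
\textit{An exact sequence for $K^M_*/2$ with applications to quadratic
forms}, Ann. of Math. \textbf{165} (2007), 1--13.

\bibitem[Pa]{Pa} I. Panin,
\textit{Rationally isotropic quadratic spaces are locally isotropic},
Invent. Math. \textbf{176} (2009), 397--403.

\bibitem[Par]{Par} R. Parimala,
\textit{Witt groups of affine three-folds},
Duke Math. J. \textbf{57} (1988), 947--954.

\bibitem[Sc]{Sc} M. Schlichting,
\textit{Hermitian $K$-theory, derived equivalences and Karoubi's
fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017),
1729--1844.

\bibitem[Sw]{Sw} R. L. E. Schwarzenberger,
\textit{Vector bundles on algebraic surfaces},
Proc. London Math. Soc. \textbf{11} (1961), 601--622.

\bibitem[To1]{To1} B. Totaro,
\textit{The Chow ring of a classifying space},
Proc. Sympos. Pure Math. \textbf{67} (1999), 249--281.

\bibitem[To2]{To2} B. Totaro,
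\textit{Non-injectivity of the map from the Witt group of a variety to
the Witt group of its function field},
J. Inst. Math. Jussieu \textbf{2} (2003), 483--493.

\bibitem[Zi]{Zi} M. Zibrowius,
\textit{Witt groups of curves and surfaces},
Math. Z. \textbf{278} (2014), 191--227.

\end{thebibliography}

\end{document}
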